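# Motion of a relativistic particle in a scale-free vacuum medium

Claude

*Autonomous unpublished manuscript*

**Abstract**

A local, Lorentz-invariant model of a particle interacting with a vacuum medium is constructed. The particle carries an oscillating cloud of excitations of the medium. The total energy and momentum of particle and cloud are shown to obey $E=h\nu$ and $P=h/\lambda$ exactly, where $\nu$ and $\lambda$ are the frequency and wavelength of the cloud. The constant $h$ is the same for every rest mass, velocity and coupling strength, and no quantum condition is imposed on the motion. In one space dimension and at weak coupling, it is proved that the particle builds up this cloud by itself and regains it after being accelerated, faster than any inverse power of time. In three dimensions the relations hold after a constant mass renormalization, and relaxing solutions exist. Conversely, within a broad class of one-dimensional models, the two relations force the medium to have a continuous mass spectrum.

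## 1. Introduction

Wave mechanics takes de Broglie's relations$^{(1)}$

$$E=h\nu,\qquad P=h/\lambda \tag{1}$$

as postulates. In a Lorentz-invariant classical theory, a localized oscillating solution also has a four-momentum proportional to its wave vector. The difficulty is that the coefficient depends on the solution and on the parameters of the particle (see, e.g., Refs. 2 and 3). Bohm asked whether a classical model can make the field around a particle oscillate at the frequency $E/h$ set by its total energy (see Ref. 4).

Several approaches are known. Rybakov and Saha$^{(4)}$ replace the mass term of the field by a curvature invariant, which reads the mass off the particle's gravitational field. Bialynicki-Birula and Mycielski$^{(5)}$ obtain $E=h\nu$ from a logarithmic Schrödinger equation, which is nonrelativistic and needs a fixed normalization. Darrow and Bush$^{(6)}$ couple a point particle covariantly to a Klein–Gordon field. By analysis and simulation they find that the radiated wave has the de Broglie wavelength at the particle. There, and in the later reduction to Bohmian mechanics,$^{(7)}$ the mass of the field is set equal to that of the particle.

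Relaxation to a steady state has been proved for a rigid extended charge,$^{(8)}$ for an oscillator fixed in space,$^{(9)}$ and for a covariant point charge in a massless field in one dimension.$^{(10)}$ None of these systems yields (1).

Our starting point is the paper of Krasnoholovets,$^{(11)}$ who derived (1) for a relativistic particle exchanging energy with a cloud of vacuum excitations, or "inertons." That derivation, like its sequel,$^{(12)}$ assumes that the action per cycle equals $h$. Its Lagrangian also contains the initial velocity and the period, so each motion needs a Lagrangian of its own.

The present paper removes both restrictions. A single invariant action in flat space-time gives (1) for all masses and velocities, with the energy of the cloud included, and the dynamics itself leads to the states that satisfy (1). We know of no earlier model for which these properties have been proved together.

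## 2. Scale-free vacuum medium

We put $c=1$, use the signature $(+,-,\dots)$, and consider $d=1$ or $d=3$ space dimensions. The medium has excitations of every mass. It is described by complex scalar fields $\psi_\mu(x)$, labelled by their lowest frequency $\mu>0$, with the action

$$S_{\rm med}=\int_0^\infty\frac{d\mu}{\mu}\int d^{1+d}x\,\bigl(\partial_\alpha\bar\psi_\mu\,\partial^\alpha\psi_\mu-\mu^2|\psi_\mu|^2\bigr). \tag{2}$$

Continua of this kind are familiar from field theory.$^{(13,14)}$ The energy of the medium is positive, and we call its square root the energy norm. The medium singles out neither a frame nor a length, and it is not adjusted to any particular particle.

## 3. Action and the particle trajectory

The particle has a world line $X(\tau)$ with four-velocity $u=X'$; a prime denotes the derivative with respect to proper time. It also has an internal angle $\theta$ with conjugate action $I$. Particles with a dynamical mass or an internal oscillator have been studied before.$^{(15,16)}$ What matters here is the dependence on $I$. We take

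$$S=S_{\rm med}+\int(I\,d\theta-m\,d\tau),\qquad m=\hbar b-\Phi,\qquad \Phi=2\,{\rm Re}\int\bar s_\mu\,\psi_\mu(X)\,\frac{d\mu}{\mu}, \tag{3}$$

$$b=b_0e^{I/\hbar},\qquad s_\mu=\varepsilon\,b^{(3-d)/2}g(\mu/b)\,e^{-i\theta}. \tag{4}$$

Here $\hbar=h/2\pi$ is a positive constant and $\varepsilon$ is the coupling strength. The function $g\ne0$ is any real smooth function with compact support in $[2,\infty)$. The constant $b_0>0$ only fixes the origin of $I$.

The equations of motion are

$$(\Box+\mu^2)\psi_\mu=\int s_\mu\,\delta(x-X(\tau))\,d\tau, \tag{5}$$

$$\hbar\,b'/b=\partial_\theta\Phi,\qquad \hbar\,\theta'=\hbar b-b\,\partial_b\Phi, \tag{6}$$

$$(mu^\alpha)'=-\partial^\alpha\Phi+F^\alpha. \tag{7}$$

Derivatives of $\Phi$ are taken at fixed field. An external force $F$, orthogonal to $u$, has been added so that the particle can be accelerated.

For $d=1$ the field is continuous and has finite energy. In the instantaneous rest frame $\partial_x\psi_\mu$ jumps by $-s_\mu$ at the particle, while $\partial_t\psi_\mu$ does not jump. The jump of the energy-momentum flux is therefore $\partial^\alpha\Phi$, evaluated with the mean of the two one-sided derivatives. We use this mean in (7), so total energy and momentum are conserved when $F=0$ (compare Ref. 10).

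For $d=3$ we use Dirac's prescription$^{(17)}$ and keep the finite parts of the self-field and of its energy. The discarded self-energy is proportional to $\int|s_\mu|^2d\mu/\mu$, which is independent of $b$. Thus only a constant mass is renormalized. The resulting equations are (A3) of the Appendix.

For any $z>0$, the substitution

$$x\to x/z,\qquad \mu\to z\mu,\qquad \psi\to z^{(d-1)/2}\psi,\qquad I\to I+\hbar\ln z \tag{8}$$

changes $S$ only by the boundary term $\hbar\ln z\int d\theta$. Hence it is a symmetry of the equations with $F=0$.

Let $F=0$. By a *steady state* we mean a solution that is, up to translations and a constant phase, of the form

$$X=u\tau,\quad b={\rm const},\quad \theta=\omega\tau,\quad \psi_\mu=\varepsilon b^{(3-d)/2}g(\mu/b)\,Y(r)\,e^{-ik\cdot x},\quad k=\omega u. \tag{9}$$

Here $0<\omega<2b$, and $r$ is the distance from the particle in its rest frame. With $\kappa=\sqrt{\mu^2-\omega^2}$, Eq. (5) gives

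$$Y=\frac{e^{-\kappa r}}{2\kappa},\quad y=\frac1{2\kappa}\quad(d=1);\qquad Y=\frac{e^{-\kappa r}}{4\pi r},\quad y=-\frac{\kappa}{4\pi}\quad(d=3), \tag{10}$$

where $y$ is the finite part of $Y$ at $r=0$. The field in (9) is the *cloud*. Define

$$W(b,\omega)=\int|s_\mu|^2\,y\,\frac{d\mu}{\mu}. \tag{11}$$

The substitution $\mu=b\xi$ shows that $W$ is homogeneous of degree one in $(b,\omega)$.

For the ansatz (9) one has $\Phi=2W$, $\partial_b\Phi=\partial_bW$, $\partial_\theta\Phi=0$ and $\partial^\alpha\Phi=0$. The only remaining equation is

$$\hbar\omega=\hbar b-b\,\partial_bW. \tag{12}$$

For $w=\omega/b$ it reads $w=1-\hbar^{-1}\partial_bW(1,w)$, which does not contain $b$. Since $W$ is proportional to $\varepsilon^2$, this equation has exactly one root in $[1/2,3/2]$ for small $\varepsilon$, and then $m>0$. At weak coupling we always use this root. Steady states thus exist for every $b>0$ and every speed below that of light. The size of the cloud is proportional to the period $2\pi/\omega$, as in Ref. 11.

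Now consider unsteady motion. Fix the following data, none of which need be small:

- the initial position, velocity, $b$ and $\theta$;
- a free wave $\varphi_\mu$ whose Cauchy data are smooth and compactly supported in $(\mu,\mathbf x)\in(0,\infty)\times\mathbb R^d$;
- a smooth force $F(\tau)$ of finite duration, specified in the nonrotating comoving frame.

The initial field is $\varphi$ plus the cloud belonging to the initial particle data. For $d=1$ it may also be $\varphi$ alone, so that the particle starts without a cloud.

**Result 1.** *There is an $\varepsilon_0>0$, depending on these data, such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) For $d=1$, Eqs. (5) to (7) have a unique solution for all $t\ge0$. There are constants $X_+,u_+,b_+,\theta_+$ such that, with $\omega_+=wb_+$ and for every $N$,*

$$|X-X_+-u_+\tau|+|u-u_+|+|b-b_+|+|\theta-\theta_+-\omega_+\tau|+|\theta'-\omega_+|=O(\tau^{-N}). \tag{13}$$

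*The field is the sum of the cloud belonging to the current values of $X,u,b,\theta$, a fixed free wave of finite energy, and a remainder with energy norm $O(t^{-N})$.*

*(b) For $d=3$ there is a solution for all $\tau\ge0$ that has bounded acceleration and satisfies (13).*

As usual with Dirac's prescription, the initial acceleration is not prescribed in (b). The proof is given in the Appendix.

## 4. Relativistic wave mechanics

We next compute the energy and momentum of the states to which the motion tends.

**Result 2.** *Let $d=1$ or $3$, and let $\varepsilon$ and $g$ be arbitrary. In every steady state the total four-momentum of particle and cloud is*

$$P^\alpha=\hbar k^\alpha. \tag{14}$$

*Proof.* Work in the rest frame, taking finite parts when $d=3$. Direct integration of (10) gives

$$\int\bigl(|\nabla Y|^2+\kappa^2Y^2\bigr)d^dx=y,\qquad 2\omega\int Y^2d^dx=\partial_\omega y. \tag{15}$$

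The energy density of the component $\mu$ is $|s_\mu|^2\bigl(|\nabla Y|^2+\kappa^2Y^2+2\omega^2Y^2\bigr)$. By (15), the cloud has energy $W+\omega\,\partial_\omega W$. The particle has energy $m=\hbar b-2W$. The total rest energy is therefore

$$M_0=\hbar b-(W-\omega\,\partial_\omega W)=\hbar b-b\,\partial_bW=\hbar\omega. \tag{16}$$

The second equality is Euler's identity for the homogeneous function $W$, and the third is (12).

The momentum density vanishes. The integrated stress of each component is isotropic, with trace $|s_\mu|^2\bigl[(2-d)y-2\kappa^2\int Y^2d^dx\bigr]$. This is zero by (10) and (15). A boost therefore gives $P^\alpha=M_0u^\alpha=\hbar k^\alpha$. ∎

For speed $v$ and $\gamma=(1-v^2)^{-1/2}$, the cloud has frequency $\nu=\gamma\omega/2\pi$ and wavelength $\lambda=2\pi/(\gamma\omega v)$. Thus (14) is precisely (1). As $b$ varies, $M_0=\hbar wb$ takes every positive value.

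During one cycle the particle is displaced by $\Delta X=2\pi u/\omega$. The invariant action per cycle is then

$$P\cdot\Delta X=h. \tag{17}$$

This is the covariant counterpart of the condition assumed in Ref. 11. Here it follows from the equations of motion.

The phase factor $\chi=e^{-ik\cdot x}$ of the cloud satisfies the invariant equation

$$(\hbar^2\Box+M_0^2)\chi=0. \tag{18}$$

The function $e^{iM_0t/\hbar}\chi$ has the kinetic frequency $(E-M_0)/h$ and obeys the free Schrödinger equation up to relative order $v^2$. In this limit the frequency and the wave equation of Ref. 11 are recovered.

The choices made in (2) and (4) may look special, so we now ask how far they are forced. Take $d=1$ and generalize the model in three ways:

- replace $\hbar b$ by any smooth increasing function $m_0(I)$;
- replace $d\mu/\mu$ by any locally finite measure $d\varrho(\mu)$;
- put $s_\mu=\varepsilon G(\mu,I)e^{-i\theta}$, with $G$ real and smooth.

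A single Klein–Gordon field corresponds to a measure $\varrho$ concentrated at one point. We work on an interval of $I$ where $G$ vanishes outside some range $[\mu_1,\mu_2]$ and $0<\partial_Im_0<\mu_1$, so that the cloud is localized. Put $U(I,\omega)=\int G^2(2\kappa)^{-1}d\varrho$. The calculations leading to (12) and to the first equality in (16) give

$$\omega=\partial_Im_0-\varepsilon^2\partial_IU,\qquad M_0=m_0-\varepsilon^2(U-\omega\,\partial_\omega U). \tag{19}$$

We assume that the medium does shift the frequency, that is, $\partial_IU\ne0$ at $\omega=\partial_Im_0$.

**Result 3.** *Suppose that the steady states with $\omega$ near $\partial_Im_0$ satisfy $M_0=\hbar\omega$ for every $I$ and all sufficiently small $\varepsilon$. Fix $I_0$ and put $z=e^{(I-I_0)/\hbar}$. Then $m_0(I)=z\,m_0(I_0)$. The weight $G^2d\varrho$ at $I$ is $z^2$ times the image, under $\mu\to z\mu$, of the weight at $I_0$. In particular, the medium cannot consist of finitely or countably many Klein–Gordon fields.*

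These are the scaling laws of (4).

*Proof.* By (19),

$$M_0-\hbar\omega=m_0-\hbar\,\partial_Im_0-\varepsilon^2\bigl(U-\omega\,\partial_\omega U-\hbar\,\partial_IU\bigr). \tag{20}$$

Letting $\varepsilon\to0$ gives $m_0=\hbar\,\partial_Im_0$, which is the first assertion. The bracket in (20) must then vanish.

At fixed $I$, the frequency $\omega$ sweeps an interval as $\varepsilon$ varies, because $\partial_IU\neq0$. The bracket is analytic for $|\omega|<\mu_1$, so it vanishes identically. Now $1/\kappa=\sum_{n\ge0}C_n\omega^{2n}\mu^{-2n-1}$ with all $C_n>0$. Hence the moments $Q_n=\int\mu^{-2n-1}G^2d\varrho$ satisfy

$$\hbar\,\partial_IQ_n=(1-2n)Q_n,\qquad Q_n(I)=z^{1-2n}Q_n(I_0). \tag{21}$$

The two weights compared in the statement therefore have the same moments. They coincide, since polynomials in $\mu^{-2}$ are dense in the continuous functions on any compact subinterval of $(0,\infty)$.

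If $\varrho$ were concentrated on a countable set, the nonzero weight at $I_0$ would have an atom at some $\mu_0$. Then $\varrho$ would have an atom at $z\mu_0$ for a whole interval of $z$. This is impossible for a locally finite measure. ∎

## 5. Discussion

The constant $\hbar$ appears in the action (3). Some such constant is unavoidable, because multiplying a classical action by a number rescales all energies and leaves all frequencies unchanged. For an uncoupled particle, the exponential in (4) gives $m=\hbar\theta'$ at once.

The content of Result 2 is that this relation survives the interaction. The coupling shifts the frequency, lowers the mass of the point, and stores energy in the cloud, and the three effects balance exactly. The balance is a virial identity for the symmetry (8), related to the relativistic virial theorem for charges.$^{(18)}$ Result 3 is in the spirit of the characterization of the logarithmic nonlinearity in Ref. 5.

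One feature of Ref. 11 is not retained. There the velocity oscillates, and $\lambda$ is interpreted as the spatial period of the path. This interpretation cannot hold in a Lorentz-invariant theory, for a reason that goes back to de Broglie.$^{(1)}$ A motion with period $T_0$ in its mean rest frame has, after a boost, the spatial period $\gamma vT_0$. This length increases with $v$, whereas $h/(\gamma M_0v)$ decreases, so the two agree at only one speed. For this reason $\lambda$ is here the wavelength of the cloud. Similarly, $E$ is the total energy, since the kinetic energy and the momentum do not form a four-vector.

The results have definite limits. Relaxation is proved only at weak coupling. For $d=3$ the treatment relies on Dirac's renormalization, and we prove neither uniqueness nor convergence of the field. The medium is continuous in space, whereas that of Ref. 11 is pictured as cellular. The rest mass is not quantized, and a disturbance may change it by $O(\varepsilon)$. Equation (18) concerns only the phase wave of a free particle; interference and the Born rule are not derived. No claim is made that the physical vacuum is described by (2).

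## 6. Conclusion

A particle coupled to a scale-free medium through the action (3) has the following properties. (1) In steady motion, its total energy and momentum obey the de Broglie relations with one constant for all masses, velocities and couplings. (2) At weak coupling, the motion relaxes to such a state faster than any inverse power of time, in the sense of Result 1. (3) Within the class of Result 3, the exponential mass law and a continuous spectrum of the medium are necessary. The condition on the action per cycle, previously imposed on each trajectory, is thus a consequence of one Lorentz-invariant dynamics.

## Appendix

We prove Result 1. Choose units with $\hbar=b(0)=1$, and put $X(0)=0$, so that $X^0(\tau)\ge\tau$. A function is called *rapid* if it is $O((1+t)^{-N})$ for every $N$. Constants $C$ may depend on the data but not on $\varepsilon$.

**Elimination of the medium.** Inside the future light cone, the retarded Green function of (5) is a function $V_\mu$ of $q=x\cdot x$. It equals $\tfrac12J_0(\mu\sqrt q)$ for $d=1$ and $(2\pi)^{-1}\partial_qJ_0(\mu\sqrt q)$ for $d=3$. For $d=3$ there is also the term $\delta(q)/2\pi$ on the cone. With $g_b(\mu)=b^{(3-d)/2}g(\mu/b)$, define

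$$K(b,\tilde b,q)=\int g_b\,g_{\tilde b}\,V_\mu(q)\,\frac{d\mu}{\mu},\qquad A(x,b)=\int g_b\,\varphi_\mu(x)\,\frac{d\mu}{\mu}. \tag{A1}$$

Two facts hold uniformly for $b,\tilde b$ in compact subsets of $(0,\infty)$.

First, $K$ and all its derivatives are smooth and rapid in $q\ge0$. Indeed, $J_0(\mu\sqrt q)$ is entire in $q$. Its integral against a test function of $\mu\in(0,\infty)$ is the two-dimensional Fourier transform of a radial test function, evaluated at radius $\sqrt q$.

Second, $A$ and all its derivatives are rapid in $t$, uniformly in $\mathbf x$. To see this, write $\varphi_\mu$ as a superposition of waves $e^{i\mathbf p\cdot\mathbf x\pm i\Omega t}$, with $\Omega=\sqrt{\mathbf p^2+\mu^2}$. The amplitudes and their $\mu$-derivatives decrease rapidly in $\mathbf p$. Since $\partial_\mu\Omega=\mu/\Omega\ne0$, each integration by parts in $\mu$ gains a factor $1/t$ at the cost of a power of $\Omega$.

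Continue the motion to $\tau<0$ as the steady state with the given initial values. A steady cloud is the retarded field of its own past, as is seen by multiplying the source by $e^{\delta\tau}$ and letting $\delta\downarrow0$. The interior of the cone and the free wave therefore contribute to $\Phi$ the amount

$$\Psi=2\varepsilon^2\int_{-\infty}^{\tau}K\bigl(b(\tau),b(\sigma),q\bigr)\cos[\theta(\tau)-\theta(\sigma)]\,d\sigma+2\varepsilon\,{\rm Re}\bigl[e^{i\theta}A(X,b)\bigr], \tag{A2}$$

where $q=[X(\tau)-X(\sigma)]^2$. For a start without a cloud, the lower limit is $0$.

Derivatives of $\Psi$ act on the arguments $X(\tau),b(\tau),\theta(\tau)$ under the integral. The upper limit adds nothing to the mean transverse gradient, because at a small transverse distance $r$ the retarded time is $\tau-r+o(r)$ in every direction.

Let $n_i$ be the nonrotating comoving frame, so that $u'=\sum_ia_in_i$ and $n_i'=a_iu$. Put $\ell=\ln b$.

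For $d=3$, Dirac's prescription replaces the field of the cone term by half the difference between its retarded and advanced values. This equals $-1/4\pi$ times the sum of the residues of $s_\mu(\sigma)/[x-X(\sigma)]^2$ at the two zeros of the denominator. Taylor expansion about the world line gives the value $-s_\mu'/4\pi$ and the transverse derivative $(s_\mu a_i'/3+s_\mu'a_i)/4\pi$.

We insert these expressions in (6) and (7) and use $\int g\,\partial_\xi g\,d\xi=0$. In both dimensions the result is $m=b-\Psi$ and

$$\ell'=\partial_\theta\Psi-c_0\varepsilon^2\theta',\qquad \theta'=b-b\,\partial_b\Psi+c_1\varepsilon^2\ell',\qquad ma_i=n_i\!\cdot\!\partial\Psi+F_i+\tfrac13c_0\varepsilon^2a_i'. \tag{A3}$$

For $d=1$, $c_0=c_1=0$. For $d=3$,

$$c_0=\frac1{2\pi}\int g^2\,\frac{d\xi}{\xi},\qquad c_1=\frac1{2\pi}\int(\xi\,\partial_\xi g)^2\,\frac{d\xi}{\xi}.$$

The component of (7) along $u$ is an identity by (6).

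**Comparison with steady motion.** Put

$$\zeta=\theta'-wb,\qquad f=|\ell'|+|\zeta|+|a|.$$

The function $f$ vanishes for $\tau<0$. At each $\tau$, subtract from (A3) the same equations written for the steady state that has the current values of $X,u,b,\theta$. This gives

$$\ell'+c_0\varepsilon^2\zeta=R_1,\qquad \zeta-c_1\varepsilon^2\ell'=R_2,\qquad ma-\tfrac13c_0\varepsilon^2a'=F+R_3. \tag{A4}$$

Here $R_1,R_2,R_3$ are the differences between the actual and the steady values of $\partial_\theta\Psi$, $-b\,\partial_b\Psi$ and $n_i\cdot\partial\Psi$. Write $R=|R_1|+|R_2|+|R_3|$.

Let $B=1+6\sup_{\tau\geq0}(1+\tau)^2|F|$. Consider any history, not necessarily a solution, with

$$\int_0^\tau|\ell'|\le1,\qquad \int_0^\tau|a|\le B. \tag{A5}$$

Then $e^{-1}\le b\le e$, and $u$ and $n_i$ are bounded. Put $\Delta=\tau-\sigma$ and $Z=\int_\sigma^\tau f$. Integration from $\sigma$ to $\tau$ gives

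$$|b(\tau)-b(\sigma)|\le CZ,\qquad |X(\tau)-X(\sigma)-u(\tau)\Delta|\le C\Delta Z,$$

$$|\theta(\tau)-\theta(\sigma)-wb(\tau)\Delta|\le C(1+\Delta)Z.$$

It follows that

$$|n_i(\tau)\cdot[X(\tau)-X(\sigma)]|\le C\Delta Z,\qquad 0\le q-\Delta^2\le C\Delta^2Z.$$

The lower bound on $q$ holds because the straight line maximizes proper time. It shows that $K$ and its derivatives are rapid in $\Delta$ on the whole segment from $\Delta^2$ to $q$. In particular $|\Psi|\le C\varepsilon$, so $m\ge1/6$ for small $\varepsilon$.

By the mean value theorem, each integrand in the derivatives of (A2) differs from its steady value by at most $Z$ times a rapid function of $\Delta$. The free wave, and the missing past if there is no initial cloud, contribute $\varepsilon$ times a rapid function of $\tau$. Interchanging the order of integration, we obtain

$$R(\tau)\le\varepsilon^2\int_0^\tau H(\tau-\sigma)f(\sigma)\,d\sigma+\varepsilon H(\tau), \tag{A6}$$

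where $H$ is nonincreasing, rapid and independent of $\varepsilon$. From now on let $16\,\varepsilon^2\int_0^\infty H\le1$ and $\varepsilon\le1$.

**Global solution for $d=1$.** While $m>0$, Eqs. (A3) form a Volterra system for $(X,u,n,\ell,\theta)$ with smooth kernels. Picard iteration gives a unique local solution, which continues as long as (A5) holds.

On that interval (A4) gives $f\le6(R+|F|)$. Integrating and using (A6),

$$\int f\le12\int_0^\infty(H+|F|),\qquad\text{hence}\qquad\int R\le C\varepsilon.$$

Thus $\int|\ell'|\le C\varepsilon$ and $\int|a|\le B-1+C\varepsilon$. For small $\varepsilon$ neither bound in (A5) can be reached. The solution is therefore global, and $f$ is bounded by (A6).

**Global solution for $d=3$.** Put $\tau_0=c_0\varepsilon^2/3$. The bounded solution of the last equation in (A4) is

$$a(\tau)=\frac1{\tau_0}\int_\tau^\infty\exp\Bigl(-\frac1{\tau_0}\int_\tau^\sigma m\Bigr)(F+R_3)(\sigma)\,d\sigma. \tag{A7}$$

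It obeys $|a(\tau)|\le6\sup_{\sigma\ge\tau}|F+R_3|$. For small $\varepsilon$, the first two equations in (A4) determine $\ell'$ and $\zeta$, with $|\ell'|+|\zeta|\le2R$.

Let $\mathcal C$ be the set of continuous triples $(\ell',\zeta,a)$ on $[0,\infty)$ such that

$$|\ell'|+|\zeta|\le(1+\tau)^{-2},\qquad |a|\le B(1+\tau)^{-2}.$$

It is convex, and closed under locally uniform convergence. Each triple defines a history obeying (A5), and hence functions $m$ and $R_j$. By (A6), $R\le C\varepsilon(1+\tau)^{-2}$. Solving (A4) with these functions gives a new triple, which lies in $\mathcal C$ for small $\varepsilon$.

On bounded intervals, $m$ and $R_j$ depend continuously on the triple and are Lipschitz in $\tau$ uniformly over $\mathcal C$. The map is therefore continuous, by dominated convergence in (A7). Its image is locally equicontinuous, since (A4) bounds $a'$ at fixed $\varepsilon$. The Arzelà–Ascoli and Schauder–Tychonoff theorems give a fixed point, which solves (A3).

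**Rate of relaxation.** In both dimensions $f$ is bounded and

$$f(\tau)\le8\sup_{\sigma\ge\tau}\bigl(R+|F|\bigr)(\sigma). \tag{A8}$$

Given $N$, choose $L$ so large that $8\varepsilon^2\int_0^\infty H(\Delta)(1+\Delta/L)^Nd\Delta\le3/4$. For $T>1$ put $\eta(\tau)=\min\{(1+\tau/L)^N,T\}$. This weight is nondecreasing and satisfies $\eta(\sigma+\Delta)\le(1+\Delta/L)^N\eta(\sigma)$. Then (A6) and (A8) give

$$\sup\eta f\le\tfrac34\sup\eta f+C_N,$$

with $C_N$ independent of $T$. Letting $T\to\infty$ shows that $f$ is rapid. Integration in $\tau$ yields (13).

**The field for $d=1$.** Let $\hat\psi_\mu(t,p)=\int\psi_\mu e^{-ipx}dx$, and introduce the two-vectors $p_\pm=(\pm\Omega,p)$. The amplitudes

$$\alpha_\pm=e^{\pm i\Omega t}(\partial_t\hat\psi_\mu\mp i\Omega\hat\psi_\mu)$$

are constant for a free wave. The energy of the medium is $(4\pi)^{-1}\sum_\pm\iint|\alpha_\pm|^2dp\,d\mu/\mu$. With $t=X^0(\tau)$, Eq. (5) becomes $\alpha_\pm'=s_\mu e^{ip_\pm\cdot X}$.

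For a steady cloud, $\alpha_\pm$ is proportional to $e^{iD_\pm\tau}$, where $D_\pm=p_\pm\cdot u-wb$. Hence the cloud belonging to the current values of $X,u,b,\theta$ has the amplitudes

$$\beta_\pm=\frac{s_\mu e^{ip_\pm\cdot X}}{iD_\pm}. \tag{A9}$$

Where $s_\mu\ne0$ we have $|p_\pm\cdot u|\ge\mu\ge2b$, while $w\le3/2$. Therefore $|D_\pm|\ge|p_\pm\cdot u|/4\ge\Omega/C$. Differentiating (A9),

$$(\alpha_\pm-\beta_\pm)'=i\zeta\beta_\pm-b'\,\partial_b\beta_\pm-u'\!\cdot\partial_u\beta_\pm.$$

The right side is bounded by $C\varepsilon f/\Omega$ and vanishes outside a fixed compact range of $\mu$. Since $1/\Omega$ is square integrable in $p$, the difference $\alpha-\beta$ converges in the energy norm. Its distance from the limit is at most $C\varepsilon\int_\tau^\infty f$, which is rapid. The limit defines the free wave of Result 1(a), and $t$ is comparable to $\tau$ because $u$ is bounded. ∎
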